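\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\def\1{{\bf 1}}
\def\w{\wedge}
\def\C{{\mathbb C}}
\def\Pk{{\mathbb P}}
\def\B{{\mathcal B}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\Ok{{\mathcal O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}[thm]{Remark}
\newtheorem{preex}[thm]{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title{The global King formula by deformation to the normal cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global generalized King formula of Andersson,
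Eriksson, Samuelsson Kalm, Wulcan and Yger, for any coherent ideal sheaf on a
reduced analytic space of pure dimension. The regularization that defines the
multiplicity of a generalized cycle is interpreted as a deformation to the normal
cone. The multiplicity then becomes an integral over a compact cycle, whose
formation commutes with intersection by a generic hyperplane. The King formula
follows from this and a count of fibre dimensions.
\end{abstract}

\maketitle

\section{Introduction}

We fix a coherent ideal sheaf $\J$ on a reduced analytic space $X$ of pure
dimension $n$, and we write $Z$ for its zero set and $\kappa$ for the codimension
of $Z$. The Segre numbers $e_k(\J,x)$ take the place of the Hilbert-Samuel
multiplicity when $x$ is not an isolated point of $Z$. They were defined
geometrically by Tworzewski, \cite{Tw}, and Gaffney and Gassler, \cite{GG}, and
algebraically by Achilles and Manaresi, \cite{AM}, see also \cite{AR}. Extending
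King's formula, \cite{King}, it was shown in \cite{ASWY} that they are the Lelong
numbers of Monge-Amp\`ere currents formed from local generators of $\J$.
Andersson, Eriksson, Samuelsson Kalm, Wulcan and Yger, \cite{AESWY}, then found a
global object with these multiplicities, the $\B$-Segre class. Our aim is to give
a short and self-contained proof of their theorem.

Let $X_0$ be the union of the irreducible components of $X$ that lie in $Z$, and
let $X'$ be the union of the other ones. Let $\pi\colon Y\to X'$ be the blow-up
along $\J$, let $D$ be its exceptional divisor, and let $\omega$ be the first
Chern form of some Hermitian metric on $\Ok(-D)$. The {\it $\B$-Segre class}
$S(\J,X)=\sum_k S_k(\J,X)$ is given by
\begin{equation}\label{segre}
S_0(\J,X)=[X_0],\qquad S_k(\J,X)=\pi_*\big(\omega^{k-1}\w[D]\big),\quad k\ge1.
\end{equation}
Here the currents stand for their classes in the groups $\B_{n-k}(Z)$, which are
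recalled in Section~\ref{prel}. The {\it distinguished varieties} of $\J$ are the
irreducible components of $X_0$ and the images under $\pi$ of the irreducible
components\footnote{Normalization is a finite map, so the normalized blow-up
gives the same varieties.} of $D$. The following is \cite[Theorem~1.1]{AESWY}.

\begin{thm}[Global generalized King formula]\label{main}
Let $Z^k_j$ be the distinguished varieties of $\J$ of codimension $k$.

\smallskip\noindent (i) For all $x\in X$ and $0\le k\le n$ we have
$\mult_xS_k(\J,X)=e_k(\J,x)$.

\smallskip\noindent (ii) For each $k\ge0$ there is a unique decomposition
\begin{equation}\label{king}
S_k(\J,X)=\sum_j\beta^k_j[Z^k_j]+N^\J_k
\end{equation}
in $\B_{n-k}(Z)$ such that the $\beta^k_j$ are positive integers, the numbers
$\mult_xN^\J_k$ are nonnegative integers, and $\{x;\ \mult_xN_k^\J\ge1\}$ has
codimension at least $k+1$.

\smallskip\noindent (iii) If $k<\kappa$, then $S_k(\J,X)=0$. Furthermore,
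$N^\J_\kappa=0$.

\smallskip\noindent (iv) Ideal sheaves with the same integral closure have the
same $\B$-Segre class.
\end{thm}

Suppose that $\J$ is generated by a holomorphic section $\sigma$ of a Hermitian
vector bundle $E\to X$. Following \cite{A}, put $(dd^c\log|\sigma|^2)^0=1$ and
\begin{equation}\label{recur}
(dd^c\log|\sigma|^2)^k=
dd^c\big(\log|\sigma|^2\,\1_{X\setminus Z}(dd^c\log|\sigma|^2)^{k-1}\big),
\quad k\ge1.
\end{equation}
A suitable choice of metric in \eqref{segre} gives the Monge-Amp\`ere form of the
theorem, \cite[Theorem~1.2 and Corollary~1.3]{AESWY}.

\begin{cor}\label{ma}
The current $M^\sigma_k=\1_Z(dd^c\log|\sigma|^2)^k$ is a generalized cycle in the
class $S_k(\J,X)$. Its multiplicity at $x$ is $e_k(\J,x)$, and it equals
$\sum_j\beta_j^k[Z_j^k]$ plus a generalized cycle on $Z$ in the class $N_k^\J$.
\end{cor}

The proof of Theorem~\ref{main} in \cite{AESWY} first sets up Monge-Amp\`ere
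products on generalized cycles, by principalization and a limit formula from
\cite{A}. It then appeals to the main theorem of \cite{ASWY}, which rests on a
calculus of Bochner-Martinelli currents and on mean values of Vogel cycles. For
smooth $X$, a shorter way to the multiplicities of $M_k^\sigma$ was recently found
by Andersson, L\"ark\"ang, Nkunzimana and Wulcan, \cite{ALNW}. They apply the
calculus of \cite{AESWY} on the joint blow-up of $\J$ and the maximal ideal at
$x$, and then invoke the two intersection formulas, for $k<n$ and $k=n$, in
\cite[(3.2)]{GG}.

None of these results is used here. We deduce (i)--(iii) from the following
statement, in which the right hand side is the multiplicity of an ordinary cycle.

\begin{prop}\label{key}
Let $U\subset X$ be a neighborhood of $x$, let $\tau\colon W\to U$ be proper, and
let $g\colon W\to\Pk^m$ be any holomorphic map. Let $\omega$ be the first Chern
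form of a Hermitian metric on $g^*\Ok(1)$. If $V$ is a $(d+j)$-cycle on $W$,
$d,j\ge0$, and $H_1,\ldots,H_j$ are the pullbacks of generic hyperplanes, then
$$
\mult_x\tau_*\big(\omega^j\w[V]\big)=\mult_x\tau_*(H_j\cdots H_1\cdot V).
$$
\end{prop}

Multiplicities are defined by means of the forms $dd^c\log(|z|^2+\epsilon)$. For
$\epsilon=|t|^2$ such a form is the pullback of the Fubini-Study form under the map
$[t:z]$, and the graphs of these maps make up an analytic family of cycles. In
Section~\ref{cone} we read off both the existence of the multiplicity and a formula
for it from the member $t=0$ of this family, with no distinction of cases. In
Section~\ref{hyper} we intersect the family with a hyperplane and obtain
Proposition~\ref{key}. The theorem is proved in Section~\ref{proofs}.

The family of graphs is MacPherson's version of the deformation to the normal cone,
see \cite[Ch.~5]{Fu}. Harvey and Lawson, \cite{HL}, used such families to find
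limits of Chern-Weil forms, and Kaufmann and Vu, \cite{KV}, compared the related
density currents with the products \eqref{recur}. The results closest to
Proposition~\ref{key} are the intersection formulas of \cite{GG} just mentioned and
their algebraic versions due to Cid-Ruiz and Cutkosky, \cite{CC}.
Lemma~\ref{avoid} is taken from \cite[(3.1)]{GG}, and the connection between moving
components and fibre dimensions is pointed out in \cite[(2.4)]{GG}. Sorting the
components of $D$ by the dimensions of their images, and comparing multiplicities by
Stokes' theorem, are devices found in \cite{AW}. The arguments for (iv) and
Corollary~\ref{ma} are the usual ones, cf.~\cite{A,ASWY,AESWY}. Our contribution is
the replacement of the current calculus and the intersection formulas by
Lemmas~\ref{integral} and~\ref{commute}.

\section{Preliminaries}\label{prel}

All spaces are reduced and second countable, and all maps are holomorphic. We
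normalize $d^c$ so that $dd^c\log|t|^2$ is the unit mass at $0\in\C$. A $p$-cycle
$V$ is a locally finite integer combination of irreducible $p$-dimensional
subvarieties. Its Lelong current $[V]$ is closed, and $\tau_*[V]=[\tau_*V]$ if
$\tau$ is proper. If $A$ is an analytic set, then $\1_AV$ denotes the part of $V$
formed by the components that lie in $A$. The other components meet $A$ in null
sets, so $[\1_AV]=\1_A[V]$.

Let $h$ be a holomorphic section of a Hermitian line bundle $L$ with first Chern
form $\hat c_1(L)$. Assume that $H=\dv h$ meets $V$ {\it properly}, i.e., that $h$
vanishes identically on no component of $V$. Then there is an intersection cycle
$H\cdot V$ of dimension $p-1$; if $V$ is effective, then $H\cdot V$ is effective with
support $|H|\cap|V|$. The function $\log|h|^2$ is locally integrable on $V$, and the
Poincar\'e-Lelong formula reads
\begin{equation}\label{pl}
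dd^c\big(\log|h|^2[V]\big)=[H\cdot V]-\hat c_1(L)\w[V].
\end{equation}
If both $H$ and $H'$ meet $V$ properly and $\dim(|H|\cap|H'|\cap|V|)\le p-2$, then
\begin{equation}\label{comm}
H\cdot(H'\cdot V)=H'\cdot(H\cdot V).
\end{equation}
For these classical facts see \cite[\S\S12, 16]{Ch} or
\cite[Ch.~III, \S\S2, 4]{Dem}. We also need the support theorem,
\cite[Corollary~III.2.14]{Dem}: a closed current of order zero and bidimension
$(d,d)$ with support on an irreducible $d$-dimensional variety $A$ is a constant
times $[A]$.

\smallskip
Let $\tau\colon V\to X$ be proper, where $V$ is irreducible. By the theorems of
Remmert and Cartan-Remmert, see \cite[Ch.~V]{Lo}, the image $\tau(V)$ is an
irreducible variety, the sets $A_j=\{y;\ \dim_y\tau^{-1}(\tau(y))\ge j\}$ are
analytic, and the minimum of $\dim_y\tau^{-1}(\tau(y))$, attained at generic $y$, is
$q=\dim V-\dim\tau(V)$. If $j>q$, then $A_j$ is a proper subvariety of $V$ and a
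union of components of fibres, each of dimension at least $j$. Hence the analytic
set $\tau(A_j)$ satisfies
\begin{equation}\label{fibre}
\dim\tau(A_j)=\dim\{x;\ \dim\tau^{-1}(x)\ge j\}\le\dim V-1-j,\qquad j>q.
\end{equation}

\smallskip
We now recall the definitions in \cite{AESWY}. A {\it generalized cycle} on $X$ is a
locally finite integer combination of currents $\tau_*\alpha$, where
$\tau\colon W\to X$ is a proper map from a connected manifold and $\alpha$ is a
product of components of Chern forms of Hermitian vector bundles on $W$. It is
equivalent to zero if it is such a combination of currents $\tau_*(\beta\w\alpha)$,
where $\beta$ is a component of $\hat c(E)-\hat c(S)\w\hat c(Q)$ for an exact
sequence $0\to S\to E\to Q\to0$ of Hermitian bundles on $W$. The classes of
bidimension $(d,d)$ form the group $\B_d(X)$, and $\B_d(Z)$ is obtained by only
allowing maps into $Z$. Each $\beta$ is exact, by the Whitney formula, and the
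difference of the first Chern forms of two metrics on a line bundle is a form
$\beta$, with $S=0$. Passing to resolutions of the components of $X_0$ and $D$ shows
that the currents \eqref{segre} are generalized cycles on $Z$. Resolution of
singularities only serves to meet the requirement that $W$ be smooth in these
definitions.

Given $x\in X$, fix any embedding $z=(z_1,\ldots,z_N)$ of a neighborhood $U$ of $x$
in an open subset of $\C^N$ such that $z(x)=0$. If $\mu$ has bidimension $(d,d)$,
then its {\it multiplicity} $\mult_x\mu$ is the mass at $x$ of the
measure\footnote{In \cite{AESWY}, $|z|$ may be taken with respect to a variable
Hermitian metric. Our arguments are unchanged if the same metric is used for $|u|$
in the form $\eta$ below.}
\begin{equation}\label{multdef}
\lim_{\epsilon\to0}\big(dd^c\log(|z|^2+\epsilon)\big)^d\w\mu.
\end{equation}
We will verify in Section~\ref{cone} that this makes sense on $\B_d(X)$. For a cycle
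it is the Lelong number, and thus the usual multiplicity by Thie's theorem, see
\cite[Ch.~III, (4.9), (5.4) and (7.7)]{Dem}.

\smallskip
Finally, assume that $f_0,\ldots,f_m$ generate $\J$ in $U$. Then $\pi^{-1}U$ is the
closure in $U\times\Pk^m$ of the graph of $[f_0:\cdots:f_m]$ over $U\setminus Z$, and
$\Ok(-D)$ is the pullback of $\Ok(1)$ there. The {\it Segre numbers} are defined in
\cite[(2.1)]{GG} as
\begin{equation}\label{edef}
e_k(\J,x)=\mult_x\Lambda_k,\qquad \Lambda_k=\pi_*(H_{k-1}\cdots H_1\cdot D),
\quad 1\le k\le n,
\end{equation}
where the $H_\ell$ are the pullbacks of generic hyperplanes. In \cite{GG} the set
$X_0$ is empty; in general $e_0(\J,x)=\mult_xX_0$, as in \cite{ASWY}. For the
description by Vogel cycles, see Remark~\ref{vogel}.

In our statements a {\it generic} hyperplane is one that avoids a certain countable
subset of $\Pk^m$. In a tuple, this subset may depend on the preceding hyperplanes.
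Such tuples are dense, so they occur in every nonempty Zariski open set of tuples and
can be used in \eqref{edef}.

\section{Multiplicities and the normal cone}\label{cone}

Let $x$, $U$ and $z$ be as in \eqref{multdef}, let $\tau\colon W\to U$ be a proper map
from a possibly singular space, and let $F=\tau^{-1}(x)$. We work on
$W\times\Pk^N\times\C$, with points $(w,[u_0:u],t)$. Functions, forms, divisors and
subsets keep their names when they are pulled back to $W$ or to this product. Let
$\eta=dd^c\log(|u_0|^2+|u|^2)$ be the Fubini-Study form.

For an irreducible $p$-dimensional subvariety $V\subset W$, let $\Gamma(V)$ be the
closure of
\begin{equation}\label{graph}
\big\{(w,[t:z(w)],t);\ w\in V,\ t\neq0\big\}.
\end{equation}
The set \eqref{graph} is a copy of $V\times\C^*$, and it is the complement of
$\{t=0\}$ in the analytic set $\{w\in V,\ u_0z(w)=tu\}$. Thus $\Gamma(V)$ is an
irreducible variety of dimension $p+1$ that is not contained in $\{t=0\}$. We extend
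$\Gamma$ to $p$-cycles by linearity and define
$$
\Gamma_s(V)=\dv(t-s)\cdot\Gamma(V),\quad s\in\C,\qquad\qquad C(V)=\1_F\,\Gamma_0(V).
$$
The $p$-cycle\footnote{It is the projective completion of the normal cone of the fibre
$\{z=0\}$ in $V$, cf.~\cite[Ch.~5]{Fu}, but we do not need this.} $C(V)$ has support
in the {\it compact} set $F\times\Pk^N\times\{0\}$.

\begin{lma}\label{integral}
Let $V$ be a $(d+j)$-cycle and $\alpha$ a smooth $(j,j)$-form on $W$, and let
$\mu=\tau_*(\alpha\w[V])$. Then the limit \eqref{multdef} exists and is a measure, and
$$
\mult_x\mu=\int_{C(V)}\alpha\w\eta^d.
$$
\end{lma}

\begin{proof}
Let $\phi$ be a test function on $U$, let $\chi(t)$ be a test function that is $1$ on
the unit disc, and put $\Phi=\chi\phi\,\alpha\w\eta^d$. This form has compact support
since $\tau$ is proper. Suppose that $0<\epsilon<1$ and $|s|^2=\epsilon$. Then
$\Gamma_s(V)$ is the graph over $V$ of the map $[s:z]$, which pulls back $\eta$ to
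$dd^c\log(|z|^2+\epsilon)$. Hence, by \eqref{pl},
$$
\int_U\phi\,\big(dd^c\log(|z|^2+\epsilon)\big)^d\w\mu
=\int_{\Gamma_s(V)}\Phi=\int_{\Gamma(V)}\log|t-s|^2\,dd^c\Phi.
$$
Take the mean value over the circle $|s|^2=\epsilon$; Fubini's theorem applies because
$\log|t-s|^2$ is bounded from above on the support of $\Phi$. The left hand side is
unchanged, and on the right hand side $\log|t-s|^2$ is replaced by
$\log\max(|t|^2,\epsilon)$. By dominated convergence and \eqref{pl}, the limit as
$\epsilon\to0$ is
$$
\int_{\Gamma(V)}\log|t|^2\,dd^c\Phi=\int_{\Gamma_0(V)}\phi\,\alpha\w\eta^d.
$$
Thus \eqref{multdef} is the direct image on $U$ of the measure
$\alpha\w\eta^d\w[\Gamma_0(V)]$. Its mass at $x$ is the total mass of
$\1_F\,\alpha\w\eta^d\w[\Gamma_0(V)]=\alpha\w\eta^d\w[C(V)]$.
\end{proof}

Taking $V=W$ we see that every generalized cycle has a multiplicity at $x$. If
$\alpha$ is exact, then the integral over the compact cycle $C(W)$ vanishes by Stokes'
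theorem. Therefore $\mult_x$ is well-defined on $\B_d(X)$ and on $\B_d(Z)$.

\section{Intersection with a generic hyperplane}\label{hyper}

Consider a space with a map to $\Pk^m$, and let $H$ be the pullback of a hyperplane. If
countably many analytic subsets are given, then a generic $H$ contains none of their
irreducible components: it is enough that $H$ avoids one chosen point in each
component. For the same reason it suffices to prove the next two lemmas when $V$ is an
irreducible variety.

\begin{lma}\label{avoid}
Let $V$ be a $p$-cycle and $A$ an analytic set. A generic $H$ meets $V$ properly, and
$\1_A(H\cdot V)=H\cdot\1_AV$.
\end{lma}

\begin{proof}
Choose $H$ so that it contains neither $V$ nor any component of $V\cap A$. If
$V\subset A$, then both sides are $H\cdot V$. If not, then
$\dim(|H|\cap V\cap A)\le p-2$, and both sides vanish.
\end{proof}

We return to the setting of Section~\ref{cone} and assume that a map
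$g\colon W\to\Pk^m$ is given. Then Lemma~\ref{avoid} applies on
$W\times\Pk^N\times\C$ as well.

\begin{lma}\label{commute}
If $V$ is a $p$-cycle on $W$ and $H$ is generic, then $C(H\cdot V)=H\cdot C(V)$.
\end{lma}

\begin{proof}
Where $t\ne0$, the cycles $\Gamma(H\cdot V)$ and $H\cdot\Gamma(V)$ are the same copy of
$(H\cdot V)\times\C^*$. Neither of them has a component in $\{t=0\}$, the first one by
definition and the second one by Lemma~\ref{avoid}. So they are equal. Since a generic
$H$ meets $\Gamma_0(V)$ properly, \eqref{comm} gives
$$
\Gamma_0(H\cdot V)=\dv t\cdot\big(H\cdot\Gamma(V)\big)=H\cdot\Gamma_0(V).
$$
Now apply $\1_F$ and use Lemma~\ref{avoid} once more.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We may shrink $U$ so that it is as in Section~\ref{cone}. If $j\ge1$, then \eqref{pl},
Stokes' theorem on the compact cycle $C(V)$, and Lemma~\ref{commute} yield
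$$
\int_{C(V)}\omega^j\w\eta^d=\int_{H_1\cdot C(V)}\omega^{j-1}\w\eta^d
=\int_{C(H_1\cdot V)}\omega^{j-1}\w\eta^d.
$$
After $j$ such steps we arrive at the integral of $\eta^d$ over
$C(H_j\cdots H_1\cdot V)$. By Lemma~\ref{integral}, the first and the last integral are
the two multiplicities in the proposition.
\end{proof}

\section{The generalized King formula}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=0$, part (i) and the decomposition \eqref{king} hold by definition, with
$N_0^\J=0$, and $X_0$ is empty if $\kappa>0$. For $k>n$ all terms vanish. So let
$1\le k\le n$ and put $d=n-k$. In view of \eqref{segre} and \eqref{edef}, part (i) is
Proposition~\ref{key} with $W=\pi^{-1}U$, $V=D$ and $j=k-1$.

\smallskip
Write $[D]=\sum_ia_i[D_i]$, where the $D_i$ are irreducible and the $a_i$ are positive
integers, and let
$$
Z_i=\pi(D_i),\qquad F_{i,x}=D_i\cap\pi^{-1}(x),\qquad
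T_i=\pi_*\big(\omega^{k-1}\w[D_i]\big).
$$
The family $Z_i$ is locally finite since $\pi$ is proper, and $\sum_ia_iT_i$ represents
$S_k(\J,X)$. By Proposition~\ref{key}, $\mult_xT_i$ is the multiplicity of the effective
cycle $\pi_*(H_{k-1}\cdots H_1\cdot D_i)$ and hence a nonnegative integer. Moreover,
\begin{equation}\label{dich}
\mult_xT_i=0\ \text{ if }\ \dim F_{i,x}<k-1,\qquad
\mult_xT_i\ge1\ \text{ if }\ \dim F_{i,x}=k-1.
\end{equation}
Indeed, $F_{i,x}$ is a subvariety of $\Pk^m$. In the first case $k-1$ generic
hyperplanes have no common point on it. In the second case they cut it in a finite
nonempty set. Then some component of $H_{k-1}\cdots H_1\cdot D_i$ has a finite nonempty
fibre over $x$, and so it is mapped onto a $d$-dimensional variety through $x$.

There are three kinds of terms $T_i$.

\smallskip\noindent
(a) If $\codim Z_i>k$, then $\pi$ has rank less than $d$ on the regular part of $D_i$.
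All $(d,d)$-forms pull back to zero there, so $T_i=0$.

\smallskip\noindent
(b) If $\codim Z_i=k$, then $T_i=b_i[Z_i]$ by the support theorem. A generic point $x$
of $Z_i$ is regular and has $\dim F_{i,x}=k-1$, cf.~\eqref{fibre}. By \eqref{dich},
$b_i=\mult_xT_i$ is a positive integer.

\smallskip\noindent
(c) If $\codim Z_i<k$, then $k-1>\dim D_i-\dim Z_i$. By \eqref{fibre},
$\Sigma_i=\{x;\ \dim F_{i,x}\ge k-1\}$ is an analytic set of dimension at most $n-k-1$,
and by \eqref{dich}, $\mult_xT_i=0$ outside $\Sigma_i$.

\smallskip
The terms $a_iT_i$ of type (b) add up to a cycle $\sum_j\beta_j^k[Z_j^k]$ in which each
distinguished variety of codimension $k$ has a positive coefficient. If $N_k^\J$ is the
class of the sum of the terms of type (c), then \eqref{king} holds and has the required
properties. Given two such decompositions, for any $k$, the difference of their cycle
parts has multiplicity zero outside a set of codimension $k+1$. As it is a cycle of
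codimension $k$, it vanishes. This proves (ii). There are no terms of type (c) if
$k\le\kappa$ and none of type (b) if $k<\kappa$, which proves (iii).

\smallskip
For (iv), let $Y'\to X'$ be any modification on which $\J$ generates an invertible
ideal, with divisor $D'$. It factors through a modification $\rho\colon Y'\to Y$, and
$D'=\rho^*D$. Since $\rho$ is biholomorphic outside null sets, \eqref{pl} applied to the
canonical section of $\Ok(D)$ and to its pullback shows that $\rho_*[D']=[D]$. Thus we
get the same currents in \eqref{segre} from $Y'$, $D'$ and $\rho^*\omega$. If $\omega_1$
and $\omega_2$ come from two metrics on $\Ok(-D')$, then
$$
\omega_1^{k-1}-\omega_2^{k-1}
=(\omega_1-\omega_2)\w\sum_{\ell=0}^{k-2}\omega_1^\ell\w\omega_2^{k-2-\ell},
$$
so they give the same class in $\B_{n-k}(Z)$. Hence $S(\J,X)$ can be computed from any
such $Y'$ and any metric.

Suppose now that $\I$ and $\J$ have the same integral closure, i.e., that their tuples of
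local generators have locally comparable norms. In particular they have the same zero
set. Let $Y'$ be the normalized blow-up of $X'$ along $\I\J$. Both ideals become
invertible on $Y'$. The quotient of their local generators is locally bounded, as is its
inverse, so by normality it is a unit. Thus they define the same divisor $D'$, and
$S(\I,X)=S(\J,X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ma}]
Clearly $M_0^\sigma=[X_0]$. On $Y$ the section $\pi^*\sigma$ is the image of the
canonical section of $\Ok(D)$ under an embedding of $\Ok(D)$ as a subbundle of $\pi^*E$.
Give $\Ok(D)$ the induced metric and $\Ok(-D)$ the dual one. By \eqref{pl},
$dd^c\log|\pi^*\sigma|^2=[D]+\omega$. Assume that
$\1_{X\setminus Z}(dd^c\log|\sigma|^2)^{k-1}=\pi_*\omega^{k-1}$, which is true for $k=1$.
Then \eqref{recur} gives
$$
(dd^c\log|\sigma|^2)^k=\pi_*dd^c\big(\log|\pi^*\sigma|^2\,\omega^{k-1}\big)
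=\pi_*\big(\omega^{k-1}\w[D]\big)+\pi_*\omega^k.
$$
The first term has support on $Z$ and the second one has no mass there. So the assumption
holds for $k+1$, and $M_k^\sigma$ is the current in \eqref{segre}. The remaining claims
follow from Theorem~\ref{main}.
\end{proof}

We conclude with two complements and an example.

\begin{remark}\label{vogel}
The cycles $\Lambda_k$ in \eqref{edef} are the Vogel cycles that are used to define the
Segre numbers in \cite{ASWY}, cf.~\cite[Lemma~2.2]{GG}. To see this, let $h_k$ be the
linear combination of $f_0,\ldots,f_m$ that corresponds to $H_k$, so that
$\dv\pi^*h_k=D+H_k$, and let $P_k=H_k\cdots H_1\cdot\pi^{-1}U$. By Lemma~\ref{avoid} no
component of $P_k$ lies in $|D|$. Hence $D\cdot P_{k-1}=H_{k-1}\cdots H_1\cdot D$ by
\eqref{comm}, and the direct image of \eqref{pl} gives
$$
\dv h_k\cdot\pi_*P_{k-1}=\Lambda_k+\pi_*P_k.
$$
All components of $\Lambda_k$, and none of $\pi_*P_k$, lie in $Z$. Since
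$\pi_*P_0=X'\cap U$, this is the recursion that defines the Vogel cycle of
$h_1,\ldots,h_n$.
\end{remark}

\begin{remark}\label{exact}
The set where $\mult_xN_k^\J\ge1$ is equal to the union of the sets $\Sigma_i$ in (c); in
particular it is analytic. Fix $x\in\Sigma_i$, and call an irreducible
$(d+j)$-dimensional variety $V\subset\pi^{-1}U$ {\it good} if $\dim\pi(V)\ge d$ and
$\dim(V\cap\pi^{-1}(x))\ge j$. All components of $D_i\cap\pi^{-1}U$ have the same generic
fibre dimension as $D_i$, so one of them is good. A good variety with $j=0$ is mapped onto
a $d$-dimensional variety through $x$. By Proposition~\ref{key} it is thus enough to show
that if $V$ is good, $j\ge1$ and $H$ is generic, then $H\cdot V$ has a good component $V'$.

If $\dim\pi(V)=d$, then all nonempty fibres of $V$ have dimension at least $j$ and
therefore meet $H$. Hence some component $V'$ is mapped onto $\pi(V)$, and its fibres
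have dimension at least $j-1$. If $\dim\pi(V)>d$, choose a component $V'$ whose fibre over
$x$ has dimension at least $j-1$. By Lemma~\ref{avoid}, $V'$ is not contained in the set
where the fibre dimension of $\pi|_V$ exceeds its minimum, so
$\dim\pi(V')\ge\dim\pi(V)-1\ge d$.
\end{remark}

\begin{ex}
Let $X=\C^3$ and $\J=(z_1z_2,z_1z_3)$. Then $Y$ is the blow-up along the line
$Z_1=\{z_2=z_3=0\}$, and $D=D_1+D_2$, where $D_1=\pi^{-1}Z_1$ and $D_2$ is the plane
$Z_2=\{z_1=0\}$ blown up at $0$. For $k=2$ the component $D_1$ is of type (b) and
contributes $[Z_1]$, whereas $D_2$ is of type (c) with $\Sigma_2=\{0\}$. Since
$\pi_*(H\cdot D_2)$ is a line through $0$, the multiplicity of $N_2^\J$ is $1$ at the origin
and $0$ elsewhere. Thus $e_2(\J,0)=2$.
\end{ex}

\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\end{document}
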